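\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\title{From the $q$-Drinfeld-Sokolov hierarchy to the $q$-Painlev\'{e} VI equation by triangular factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Suzuki's theorem that the similarity reduction $q$-$P_{(2,2)}$ of the $q$-Drinfeld-Sokolov ($q$-DS) hierarchy yields the Jimbo-Sakai linear problem and the $q$-Painlev\'{e} VI equation.
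The key step is an exchange of diagonal entries between triangular $2\times2$ matrices.
Short derivations of $q$-$P_{(n,n)}$ and of its $q$-hypergeometric solution are included.
\end{abstract}

\section{Introduction}

Many Painlev\'{e} equations are similarity reductions of integrable hierarchies.
In \cite{S1}, Suzuki introduced a $q$-DS hierarchy of type $A$ and reduced it to a system $q$-$P_{(n,n)}$, which has a solution expressed by ${}_n\phi_{n-1}$.
The central result there is that $q$-$P_{(2,2)}$ gives the $q$-Painlev\'{e} VI equation together with its linear problem \cite[Theorem 4.5, Corollary 4.6]{S1}.
The aim of this article is a simpler proof of that result.

Throughout, $|q|>1$ and $\bar f(t)=f(qt)$.
The equation of Jimbo and Sakai \cite{JS} reads
\begin{equation}\label{Eq:qP6}
	\frac{x\bar x}{\alpha_3\alpha_4} = \frac{(y-qt\beta_1)(y-qt\beta_2)}{(y-\beta_3)(y-\beta_4)},\quad
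	\frac{y\bar y}{\beta_3\beta_4} = \frac{(\bar x-qt\alpha_1)(\bar x-qt\alpha_2)}{(\bar x-\alpha_3)(\bar x-\alpha_4)}.
\end{equation}
Its linear problem is the $2\times2$ system
\begin{equation}\begin{split}\label{Eq:Lax_JS}
	Y(q^{-1}z,t) &= \mathcal{A}(z,t)Y(z,t),\quad \mathcal{A} = \mathcal{A}_0(t)+\mathcal{A}_1(t)z+\diag(\kappa_1,\kappa_2)z^2,\\
	Y(z,q^{-1}t) &= \frac{z(zI+\mathcal{B}_0(t))}{(z-q^{-1}t\alpha_1)(z-q^{-1}t\alpha_2)}Y(z,t),
\end{split}\end{equation}
in which $\kappa_1=q/\beta_3$, $\kappa_2=1/\beta_4$, the eigenvalues of $\mathcal{A}_0(t)$ are $t\alpha_1\alpha_2/\beta_1$ and $t\alpha_1\alpha_2/\beta_2$, and
\begin{equation*}
	\det\mathcal{A} = \kappa_1\kappa_2(z-t\alpha_1)(z-t\alpha_2)(z-\alpha_3)(z-\alpha_4).
\end{equation*}

In \cite{S1}, a $4\times4$ Lax form is cut down to size $3$ and then to size $2$ by two $q$-Laplace transformations, following an idea of \cite{KK}.
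The determinants and eigenvalues of the resulting matrices are found by direct computations, which are not printed.
We instead write down the $2\times2$ matrix at once.
It is a diagonal matrix times a linear pencil, and the equations of $q$-$P_{(2,2)}$ triangularize this pencil at time $t$ and at time $qt$.
From the two triangular forms we read off
\begin{equation}\label{Eq:Idea}
	A(z) = C(z)B(z),\quad \bar A(z) = qB(q^{-1}z)C(z),
\end{equation}
with $B$ and $C$ linear in $z$.
The compatibility, the determinants and both equations \eqref{Eq:qP6} follow from \eqref{Eq:Idea}.
Laplace transformations appear only afterwards, in a check that our linear system is exactly the one of \cite{S1}.

\begin{remark}
Two later works are closest to ours.
In {\rm\cite{S2}}, $q$-$P_{(n,n)}$ is rewritten by elimination in new variables.
For $n=2$ this gives \eqref{Eq:qP6} for a B\"{a}cklund transform of the variables of {\rm\cite{S1}}, but it does not give \eqref{Eq:Lax_JS}.
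In {\rm\cite{NY}}, a duality of the $q$-KP system leads to a $2\times2$ equation for every $n$.
There the time evolution shifts exponents at $0$ and $\infty$ and fixes the zeros of the determinant, so the deformation is not the one in \eqref{Eq:Lax_JS}.
\end{remark}

\begin{remark}
Describing a discrete isomonodromic deformation by an exchange of factors, as in \eqref{Eq:Idea}, is a known method {\rm\cite{B,D,OR}}, and factorized Lax forms of \eqref{Eq:qP6} appear in {\rm\cite{O,P}}.
The way of extracting $x$ and $y$ from a Lax matrix is that of {\rm\cite{JS}}.
Our contribution is the pencil \eqref{Eq:Pencil} with its two triangular forms, which produce the factors directly from $q$-$P_{(2,2)}$.
\end{remark}

Section \ref{Sec:qDS} recalls the hierarchy, and Section \ref{Sec:qPainleve} derives $q$-$P_{(n,n)}$ from it \cite[Theorem 3.1]{S1}.
Section \ref{Sec:qP6} contains the main proof and uses only the equations of $q$-$P_{(2,2)}$.
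Section \ref{Sec:qHG} treats the hypergeometric solution \cite[Theorem 5.2]{S1}.
We take definitions from \cite{S1} but none of its results; in particular, its Weyl group symmetry is neither used nor reproved.
Some constants in the statements of \cite{S1} need correction; see Remarks \ref{Rem:beta} and \ref{Rem:HG}.

\section{$q$-DS hierarchy}\label{Sec:qDS}

We recall the hierarchy for the partition $(n,n)$, $n\geq2$.
Its base is denoted by $p$, and we put $q=p^n$, $q^{1/2}=p^{n/2}$ and $\varepsilon=1-p$.
The operator $T_i$ $(i=1,2)$ multiplies the variable $t_i$ by $p$.

We work with matrices indexed by $\mathbb{Z}\times\mathbb{Z}$.
The loop generators $e_j,f_j,h_j$ of \cite{S1} correspond to the sums of the matrix units $E_{k,k+1}$, $E_{k+1,k}$, $E_{k,k}$ over $k\equiv j\pmod{2n}$.
Let $\langle\xi_j,\eta_j\rangle$ be the diagonal matrix with $\xi_j$ in place $2j-1$ and $\eta_j$ in place $2j$ for all $j\in\mathbb{Z}$.
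Put
\begin{equation*}
	\Lambda_1 = \sum_{j}E_{2j-1,2j+1},\quad \Lambda_2 = \sum_{j}E_{2j,2j+2},\quad
	\rho = \langle\rho_1,-\rho_1\rangle,\quad \Gamma = \langle p^{j-1},p^{j-1}\rangle,
\end{equation*}
where $\rho_1$ is a constant.
The shift of the loop parameter is then $T_{\lambda}(X)=\Gamma^{-1}X\Gamma$.

The unknowns are two $2n$-periodic matrices $W$ and $Z$.
The first is lower unitriangular, with $W_{k+1,k}=w_k$.
The second is upper triangular, with $Z_{1,1}\cdots Z_{2n,2n}=1$.
They obey the $q$-Sato equation and the similarity condition
\begin{equation*}
	B_i := T_i(W)(I-\varepsilon t_i\Lambda_i)W^{-1} = T_i(Z)Z^{-1},\quad T_{\lambda}(W) = p^{\rho}T_1T_2(W)p^{-\rho}.
\end{equation*}
Thus $B_i$ is upper triangular, and its diagonal entries over one period have product $1$.
With $\Delta=p^{-\rho_1}\Gamma p^{\rho}$, the similarity condition is $T_1T_2(W)=\Delta^{-1}W\Delta$.
Hence
\begin{equation}\label{Eq:B2}
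	\Delta T_1(B_2) = W\Delta(I-\varepsilon t_2\Lambda_2)T_1(W)^{-1}.
\end{equation}
The parameters come from the diagonal of $M=p^{\rho}T_2(B_1)B_2=p^{\rho}T_1(B_2)B_1$.

\section{Higher order $q$-Painlev\'{e} system}\label{Sec:qPainleve}

Let $t_2=1$, $\sigma=p^{2\rho_1}t_1$ and $t=\sigma^n$, so that the bar is $T_1$.
As in \cite{S1}, but for all $j\in\mathbb{Z}$, we put
\begin{equation*}\begin{split}
	&a_j = p^{j-1-\rho_1}M_{2j-1,2j-1},\quad b_j = p^{j-1-\rho_1}M_{2j,2j},\\
	&x_j = \sigma^{1-j}w_{2j-1},\quad y_j = \varepsilon t_1(p\sigma)^{j-1}w_{2j}.
\end{split}\end{equation*}
Periodicity gives
\begin{equation}\label{Eq:Period}
	a_{j+n} = qa_j,\quad b_{j+n} = qb_j,\quad x_{j+n} = t^{-1}x_j,\quad y_{j+n} = qty_j.
\end{equation}
We use the abbreviations
\begin{equation*}
	u_j = \frac{a_j}{1+\bar x_jy_{j-1}},\quad v_j = 1+\bar x_jy_j.
\end{equation*}

Let $g=\langle g_j,\sigma^{1-j}g_j\rangle$, where $g_1=1$ and $g_{j+1}=p^{j-1}\varepsilon t_1g_j$.
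Then $\bar gg^{-1}=\langle p^{j-1},1\rangle$, and $V=gWg^{-1}$ has the entries $V_{2j,2j-1}=x_j$ and $V_{2j+1,2j}=y_j$.
By the definition of $B_1$ and \eqref{Eq:B2}, the upper triangular matrices $F=\bar gB_1g^{-1}$ and $F'=g\Delta T_1(B_2)\bar g^{-1}$ satisfy
\begin{equation}\label{Eq:Dress}
	FV = \bar VJ,\quad F'\bar V = VJ',
\end{equation}
where
\begin{equation*}
	J = \langle p^{j-1},1\rangle-\Lambda_1,\quad J' = \langle1,p^{j-1-2\rho_1}\rangle-\Lambda_2.
\end{equation*}
The constant matrices $J-I$ and $J'-I$ are supported on odd and on even indices respectively, so $JJ'=J'J=\Delta-\Lambda_1-\Lambda_2$.
Therefore $N=VJJ'V^{-1}$ satisfies
\begin{equation}\label{Eq:N}
	N = F'F,\quad \bar N = FF'.
\end{equation}
Since $F'F=p^{-\rho_1}g\Gamma Mg^{-1}$, the diagonal of $N$ is $\langle a_j,b_j\rangle$.
By \eqref{Eq:N}, it is invertible and is not changed by the bar.

Above their first superdiagonals, $F$, $F'$ and $N$ agree with $-\Lambda_1$, $-\Lambda_2$ and $-\Lambda_1-\Lambda_2$.
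The first superdiagonals of \eqref{Eq:Dress} and of $NV=VJJ'$ then give the first two columns of the following table of entries.
\begin{equation*}
\begin{array}{c|cccc}
	&(2j-1,2j)&(2j,2j+1)&(2j-1,2j-1)&(2j,2j)\\\hline
	F&y_j&-\bar x_j&u_j&1+\bar x_jy_j\\
	F'&-y_{j-1}&\bar x_{j+1}&1+\bar x_jy_{j-1}&b_j/v_j\\
	N&y_j-y_{j-1}&x_{j+1}-x_j&a_j&b_j
\end{array}
\end{equation*}
The entries $F_{2j,2j}$ and $F'_{2j-1,2j-1}$ come from $(FV)_{2j,2j}=(F'\bar V)_{2j-1,2j-1}=1$, and the other two diagonal entries from $N=F'F$.
Now take the entry $(2j-2,2j-1)$ of $N=F'F$, the entry $(2j-1,2j)$ of $\bar N=FF'$, and the product $F_{1,1}\cdots F_{2n,2n}=\prod_{j=1}^np^{j-1}$.
This proves

\begin{theorem}
The variables $x_j,y_j$ satisfy, together with \eqref{Eq:Period}, the system $q$-$P_{(n,n)}$:
\begin{equation}\label{Eq:Painleve}
	x_j-x_{j-1} = u_j\bar x_j-\frac{b_{j-1}\bar x_{j-1}}{v_{j-1}},\quad
	\bar y_j-\bar y_{j-1} = \frac{b_jy_j}{v_j}-u_jy_{j-1},\quad
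	\prod_{j=1}^{n}u_jv_j = q^{(n-1)/2}.
\end{equation}
\end{theorem}

\section{$q$-Painlev\'{e} VI equation}\label{Sec:qP6}

Fix a solution of $q$-$P_{(2,2)}$ with $a_jb_j\neq0$.
Denominators in the statements below are assumed to be nonzero.
We write $X^{\vee}=\tr X-X$ for the adjugate of a $2\times2$ matrix, and set
\begin{equation*}\begin{split}
	&L(s) = \mat{1}{0}{s}{1},\quad U(s) = \mat{1}{s}{0}{1},\quad K = \mat{t}{0}{0}{1},\quad G_j = \mat{u_j}{y_j}{0}{v_j},\\
	&D_j = \mat{a_j}{y_j-y_{j-1}}{0}{b_j},\quad S_j = L(-x_j)D_jL(x_j).
\end{split}\end{equation*}
Our Lax matrix is
\begin{equation}\label{Eq:Pencil}
	A(z) = \mat{z-1}{0}{0}{z-t}P(z),\quad P(z) = zS_2-KS_1^{\vee}.
\end{equation}
Its leading coefficient $S_2$ has the eigenvalues $a_2,b_2$, and $A(0)=tS_1^{\vee}$ has the eigenvalues $ta_1,tb_1$.

We begin by triangularizing $S_j$ and $\bar S_j$.
Put $c_j=u_jv_j$ and $d_j=a_jb_j/c_j$, so that $c_1c_2=q^{1/2}$.
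The first equation of \eqref{Eq:Painleve} says that the definitions
\begin{equation}\label{Eq:s}
	s_j = x_j-u_j\bar x_j,\quad s_{j+1} = x_j-b_j\bar x_j/v_j
\end{equation}
are consistent.
They give
\begin{equation*}
	L(s_{j+1})S_jL(-s_j) = L(-b_j\bar x_j/v_j)D_jL(u_j\bar x_j) = L(-b_j\bar x_j/v_j)\mat{c_j}{y_j-y_{j-1}}{b_ju_j\bar x_j}{b_j},
\end{equation*}
which is upper triangular with determinant $a_jb_j$.
The second equation of \eqref{Eq:Painleve} says that
\begin{equation*}
	\bar D_j = G_jG'_j,\quad G'_j = \mat{1+\bar x_jy_{j-1}}{-y_{j-1}}{0}{b_j/v_j}.
\end{equation*}
Hence $U(-y_j)\bar S_jU(y_{j-1})$ is the product of the two matrices
\begin{equation*}
	U(-y_j)L(-\bar x_j)G_j = \mat{c_j}{0}{-u_j\bar x_j}{1},\quad
	G'_jL(\bar x_j)U(y_{j-1}) = \mat{1}{0}{b_j\bar x_j/v_j}{d_j}.
\end{equation*}
We have shown

\begin{lemma}\label{Lem:Triangular}
For $j=1,2$,
\begin{equation*}
	S_j = L(-s_{j+1})\mat{c_j}{y_j-y_{j-1}}{0}{d_j}L(s_j),\quad
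	\bar S_j = U(y_j)\mat{c_j}{0}{s_j-s_{j+1}}{d_j}U(-y_{j-1}).
\end{equation*}
\end{lemma}

By \eqref{Eq:Period} we have $s_1=ts_3$ and $y_2=qty_0$, that is, $KL(-s_1)=L(-s_3)K$ and $\bar KU(y_0)=U(y_2)\bar K$.
Since the adjugate reverses products, the two terms of $P$ have the same outer factors, and so do the two terms of $\bar P$.
Thus
\begin{equation}\begin{split}\label{Eq:P}
	P(z) &= L(-s_3)\mat{c_2z-td_1}{\eta}{0}{d_2z-c_1}L(s_2),\quad \eta = y_2(z-q^{-1})-y_1(z-t),\\
	\bar P(z) &= U(y_2)\mat{c_2z-qtd_1}{0}{\nu}{d_2z-c_1}U(-y_1),\quad \nu = s_2(z-1)-s_3(z-t).
\end{split}\end{equation}
Define
\begin{equation*}
	B(z) = \mat{c_2z-td_1}{y_2(z-q^{-1})}{0}{z-t}L(s_2),\quad
	C(z) = \mat{z-1}{0}{-s_3(z-t)}{d_2z-c_1}U(-y_1).
\end{equation*}
Absorbing the middle factor $U(-y_1)$ or $L(s_2)$ into the matrix on its right, we get
\begin{equation*}\begin{split}
	C(z)B(z) &= \mat{z-1}{0}{-s_3(z-t)}{d_2z-c_1}\mat{c_2z-td_1}{\eta}{0}{z-t}L(s_2),\\
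	qB(q^{-1}z)C(z) &= \mat{c_2z-qtd_1}{y_2(z-1)}{0}{z-qt}\mat{z-1}{0}{\nu}{d_2z-c_1}U(-y_1).
\end{split}\end{equation*}
In the first line the two $(2,2)$ entries enter only through their product, so we may exchange them.
The left factor becomes $\diag(z-1,z-t)L(-s_3)$.
In the second line we may likewise exchange the two $(1,1)$ entries, and the left factor becomes $\diag(z-1,z-qt)U(y_2)$.
Comparison with \eqref{Eq:P} yields

\begin{proposition}\label{Prop:Factor}
We have $A(z)=C(z)B(z)$ and $\bar A(z)=qB(q^{-1}z)C(z)$.
\end{proposition}

Take the parameters of \cite{S1}:
\begin{equation}\begin{split}\label{Eq:Param}
	&\alpha_1 = 1,\quad \alpha_2 = \frac{a_1b_1}{q^{1/2}},\quad \alpha_3 = 1,\quad \alpha_4 = \frac{q^{1/2}}{a_2b_2},\\
	&\beta_1 = \frac{b_1}{q^{1/2}},\quad \beta_2 = \frac{a_1}{q^{1/2}},\quad \beta_3 = \frac{q}{a_2},\quad \beta_4 = \frac{1}{b_2}.
\end{split}\end{equation}
As $d_1/c_2=\alpha_2$ and $c_1/d_2=\alpha_4$, the definitions of $B$ and $C$ show that
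\begin{equation}\label{Eq:Det}
	\det B = c_2(z-t\alpha_1)(z-t\alpha_2),\quad \det C = d_2(z-\alpha_3)(z-\alpha_4).
\end{equation}
It remains to normalize at $z=\infty$.
The matrices
\begin{equation*}
	\mathsf{A} = L(x_2)AL(-x_2),\quad \mathsf{B} = L(\bar x_2)BL(-x_2),\quad \mathsf{C} = L(x_2)CL(-\bar x_2)
\end{equation*}
again satisfy Proposition \ref{Prop:Factor} and \eqref{Eq:Det}.
Their leading coefficients are the upper triangular matrices
\begin{equation}\label{Eq:Lead}
	D_2,\qquad L(\bar x_2)\mat{c_2}{y_2}{0}{1}L(-u_2\bar x_2) = G_2,\qquad D_2G_2^{-1}.
\end{equation}
The proposition gives $\bar{\mathsf{A}}(z)\mathsf{B}(z)=q\mathsf{B}(q^{-1}z)\mathsf{A}(z)$, whose leading term is $\bar D_2G_2=G_2D_2$.
This identity is the compatibility condition of
\begin{equation}\label{Eq:Lax2}
	\Psi_2(q^{-1}z,t) = \frac{\mathsf{A}(z)}{b_1(z-1)(z-t)}\Psi_2(z,t),\quad
	\Psi_2(z,qt) = \frac{\mathsf{B}(z)}{v_1(z-t)}\Psi_2(z,t).
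\end{equation}
As in \cite{S1}, let $a_2\neq b_2$ and put $Y=fH\Psi_2$, where
\begin{equation*}
	f = \frac{z^{-\log_qb_1}(q^{-1}tz^{-1};q^{-1})_{\infty}}{(q^{-1}z^{-1};q^{-1})_{\infty}(z;q^{-1})_{\infty}^2},\quad
	H = \mat{\tau_3(t)}{0}{0}{\tau_4(t)}U\Bigl(\frac{y_2-y_1}{a_2-b_2}\Bigr).
\end{equation*}
Here $(\alpha;r)_k=\prod_{0\leq i<k}(1-\alpha r^i)$, and $\tau_3,\tau_4$ are nonzero functions with $\bar\tau_3=v_1\tau_3/u_2$ and $\bar\tau_4=v_1\tau_4/v_2$.
The shifts $z\to q^{-1}z$ and $t\to qt$ multiply $f$ by $b_1(z-1)(z-t)$ and $(z-t)/z$ respectively.
Hence
\begin{equation*}\begin{split}
	Y(q^{-1}z,t) &= \mathcal{A}Y(z,t),\quad \mathcal{A} = H\mathsf{A}H^{-1},\\
	Y(z,qt) &= z^{-1}\mathcal{B}Y(z,t),\quad \mathcal{B} = v_1^{-1}\bar H\mathsf{B}H^{-1}.
\end{split}\end{equation*}
The leading coefficient of $\mathcal{A}$ is $HD_2H^{-1}=\diag(a_2,b_2)$.
The eigenvalues of $\mathcal{A}(0)$ and the determinant of $\mathcal{A}$ are the required ones, by \eqref{Eq:Pencil} and \eqref{Eq:Det}.
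The leading coefficient of $\mathcal{B}$ is upper unitriangular, and it commutes with $\diag(a_2,b_2)$ because $\bar D_2G_2=G_2D_2$.
So it equals $I$, and
\begin{equation*}
	\mathcal{B}^{-1} = \frac{zI+\mathcal{B}(0)^{\vee}}{(z-t\alpha_1)(z-t\alpha_2)}.
\end{equation*}
Replacing $t$ by $q^{-1}t$, we obtain the main theorem.

\begin{theorem}\label{Thm:Main}
Under $q$-$P_{(2,2)}$ the system \eqref{Eq:Lax2} is compatible.
For each solution $\Psi_2$, the function $Y=fH\Psi_2$ satisfies the Jimbo-Sakai system \eqref{Eq:Lax_JS} with the parameters \eqref{Eq:Param}.
\end{theorem}

We turn to the nonlinear equations.
By \eqref{Eq:Lead}, the entries $\mathsf{B}_{21}$ and $\gamma=\mathsf{C}_{21}$ do not depend on $z$, and $\mathsf{A}_{21}$ is linear in $z$.
Define $x$ and $y$ by
\begin{equation}\label{Eq:xy}
	\mathsf{A}_{21}(x) = 0,\quad \mathsf{B}_{21} = -q^{-1}c_2\gamma y.
\end{equation}
Any $2\times2$ matrices $Q,R$ satisfy, as one sees by expanding,
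\begin{align}
	(QR)_{21}(RQ)_{21} &= Q_{21}^2\det R+Q_{21}R_{21}\tr(QR)+R_{21}^2\det Q,\label{Eq:Id1}\\
	R_{21}(QR)_{22} &= R_{22}(QR)_{21}-Q_{21}\det R.\label{Eq:Id2}
\end{align}
Proposition \ref{Prop:Factor} and \eqref{Eq:Lead} give the leading coefficients in
\begin{equation*}
	\mathsf{A}_{21}(z) = \gamma u_2(1-q^{-1}b_2y)(z-x),\quad \bar{\mathsf{A}}_{21}(z) = \gamma v_2(1-a_2y)(z-\bar x).
\end{equation*}
We multiply these at $z=0$, apply \eqref{Eq:Id1} to $(Q,R)=(\mathsf{C}(0),\mathsf{B}(0))$, and divide by $c_2\gamma^2$:
\begin{equation}\begin{split}\label{Eq:First}
	(1-q^{-1}b_2y)(1-a_2y)x\bar x &= qt^2\alpha_2-t(a_1+b_1)y+q^{-1/2}y^2\\
	&= q^{-1/2}(y-qt\beta_1)(y-qt\beta_2).
\end{split}\end{equation}
Next we apply \eqref{Eq:Id2} to $(\mathsf{C}(x),\mathsf{B}(x))$ and to $(q\mathsf{B}(q^{-1}\bar x),\mathsf{C}(\bar x))$:
\begin{equation*}
	y\,\mathsf{A}_{22}(x) = q(x-t\alpha_1)(x-t\alpha_2),\quad
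	\bar{\mathsf{A}}_{22}(\bar x) = a_2b_2y(\bar x-\alpha_3)(\bar x-\alpha_4).
\end{equation*}
Shifting the first relation and inserting the second, we find
\begin{equation}\label{Eq:Second}
	a_2b_2\,y\bar y\,(\bar x-\alpha_3)(\bar x-\alpha_4) = q(\bar x-qt\alpha_1)(\bar x-qt\alpha_2).
\end{equation}

To make $x$ and $y$ explicit, put $\delta=x_2-x_1$ and $m=b_1+\delta(y_1-y_0)$.
After regrouping terms, the four polynomials in \cite[Corollary 4.6]{S1} are
\begin{equation*}\begin{split}
	&\xi_1 = qt(a_1-m),\quad \xi_2 = qt\{(x_1-tx_2)m+a_1\delta+a_2(t-1)x_2\},\\
	&\psi_1 = \bar x_2y_2+qt-qt\alpha_2v_2,\quad
	\psi_2 = a_2\bar x_2(qt+\bar x_1y_2)+qt\{a_1(\bar x_1-\bar x_2)-a_2\alpha_2v_2\bar x_1\}.
\end{split}\end{equation*}
The vector $\mathbf{k}={}^t[1,-x_2]$ satisfies $S_2\mathbf{k}=a_2\mathbf{k}$ and $S_1^{\vee}\mathbf{k}={}^t[m,-x_1m-a_1\delta]$.
Hence
\begin{equation*}
	\mathsf{A}_{21}(z) = x_2(z-1)(a_2z-tm)+(z-t)(x_1m+a_1\delta-a_2x_2z) = \frac{\xi_2z-t\delta\xi_1}{qt}.
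\end{equation*}
We evaluate the other two entries at $z=0$.
From \eqref{Eq:s} we have $s_1-x_2=b_1\bar x_1/v_1-u_1\bar x_1-u_2\bar x_2$.
Using also $d_1=\alpha_2u_2v_2$ and $qt+\bar x_1y_2=qta_1/u_1$, we get
\begin{equation*}\begin{split}
	\mathsf{B}_{21} &= \bar x_2(q^{-1}u_2\bar x_2y_2+tu_2-td_1) = q^{-1}u_2\bar x_2\psi_1,\\
	\gamma &= (s_1-x_2)(1+\bar x_2y_1)+c_1\bar x_2
	= \frac{a_2b_1\bar x_1}{u_2v_1}-a_2\bar x_2+u_1(\bar x_2-\bar x_1) = -\frac{\psi_2}{qt+\bar x_1y_2}.
\end{split}\end{equation*}
Together with \eqref{Eq:xy}, \eqref{Eq:First} and \eqref{Eq:Second}, this proves

\begin{corollary}\label{Cor:qP6}
For a solution of $q$-$P_{(2,2)}$, the functions
\begin{equation*}
	x = \frac{t(x_2-x_1)\xi_1}{\xi_2},\quad y = \frac{\bar x_2(qt+\bar x_1y_2)\psi_1}{(1+\bar x_2y_2)\psi_2}
\end{equation*}
solve \eqref{Eq:qP6} with $\beta_3=q/b_2$, $\beta_4=1/a_2$ and the other parameters as in \eqref{Eq:Param}.
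\end{corollary}

\begin{remark}\label{Rem:beta}
These are the functions of {\rm\cite[Corollary 4.6]{S1}}, but there $\beta_3,\beta_4$ keep the values \eqref{Eq:Param}.
The exchange of $a_2$ and $b_2$ occurs because $x$ is the zero of $\mathcal{A}_{21}$, whereas the values \eqref{Eq:Param} belong to the variables which {\rm\cite{JS}} attaches to $\mathcal{A}_{12}$.
It cannot be omitted, since the two versions of $(y-\beta_3)(y-\beta_4)$ differ by $(q-1)(a_2^{-1}-b_2^{-1})y$.
For example, take $q^{1/2}=t=2$, $(a_1,b_1,a_2,b_2)=(-\frac13,3,1,5)$ and $(\bar x_1,\bar x_2,y_1,y_2)=(2,\frac14,-2,-8)$.
Then $(x,\bar x,y)=(\frac{50}{59},-\frac92,-\frac3{11})$, and the first equation of \eqref{Eq:qP6} holds only after the exchange.
\end{remark}

Finally, we compare \eqref{Eq:Lax2} with the $2\times2$ system of \cite{S1}; nothing above depends on this comparison.
The latter is constructed from $\Psi_4(qz,t)=M_4\Psi_4$ and $\bar\Psi_4=B_4\Psi_4$, where, in block form and with $E=\diag(1,0)$,
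\begin{equation*}
	M_4 = \mat{D_1}{-L(x_1-x_2)}{-zL(x_2)KL(-x_1)}{D_2},\quad
	B_4 = \mat{G_1}{-L(\bar x_1)E}{-tzL(\bar x_2)E}{G_2}.
\end{equation*}
Write the two halves of $\Psi_4$ as $L(x_1)\chi_1$ and $L(x_2)\chi_2$, and let $\mu$ be the shift $z\to qz$.
The equation in $z$ and the lower half of the equation in $t$ become
\begin{equation}\label{Eq:Block}
	\mu\chi_1 = S_1\chi_1-\chi_2,\quad (S_2-\mu)\chi_2 = K\phi,\quad \bar\chi_2 = B_{\infty}\chi_2-EK\phi,
\end{equation}
where $\phi=z\chi_1$ and $B_{\infty}$ is the leading coefficient of $B$.

The construction has two steps, with $\kappa=a_1$ and then $\kappa=b_1$.
In each step, a scalar gauge factor divides the coefficient of the equation $\mu\Psi=(\cdots)\Psi$ by $q\kappa$ and makes $\mu$ the plain shift.
One then substitutes
\begin{equation*}
	z\Psi(z) \to \frac{\Phi(\zeta)-\Phi(q^{-1}\zeta)}{(1-q)\zeta},\quad \Psi(qz) \to q^{-1}\Phi(q^{-1}\zeta)
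\end{equation*}
and drops the first component.
The net effect is that $\mu$ now means $\kappa$ times the shift $\zeta\to q^{-1}\zeta$, and the factor $z$ is replaced by $\{(1-q)\kappa\zeta\}^{-1}(\kappa-\mu)$.
The two gauge factors also multiply the coefficient of the equation in $t$ by $1/u_1$ and $u_1/v_1$.
The new variable $z$ is $\zeta^{-1}$ after the first step and $(1-q)^2a_1b_1\zeta$ after the second.

In \eqref{Eq:Block} the factor $z$ occurs only in $\phi$.
By the first equation of \eqref{Eq:Block} and $(a_1-S_1)(b_1-S_1)=0$, the two steps change $\phi$ as follows:
\begin{equation*}
	z\chi_1 \;\to\; \frac{z\{(a_1-S_1)\chi_1+\chi_2\}}{(1-q)a_1}
	\;\to\; z^{-1}(b_1-\mu)\{(a_1-S_1)\chi_1+\chi_2\} = z^{-1}(S_1^{\vee}-\mu)\chi_2.
\end{equation*}
The dropped components do not occur here, because the first column of $a_1-D_1$ is zero and the last expression is free of $\chi_1$.
The remaining equations of \eqref{Eq:Block} now read $(z-K)\mu\chi_2=P(z)\chi_2$ and
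\begin{equation*}
	v_1\bar\chi_2 = B_{\infty}\chi_2+E(\mu-S_2)\chi_2 = \Bigl(B_{\infty}+\frac{EP(t)}{z-t}\Bigr)\chi_2 = \frac{B(z)}{z-t}\chi_2,
\end{equation*}
since $EP(t)=B(t)$ by \eqref{Eq:P}.
For $\Psi_2=L(x_2)\chi_2$ these are the equations \eqref{Eq:Lax2}.
Thus we have

\begin{proposition}
The system \eqref{Eq:Lax2} is the $2\times2$ Lax form constructed in {\rm\cite[Section 4]{S1}}.
Consequently Theorem {\rm\ref{Thm:Main}} is {\rm\cite[Theorem 4.5]{S1}}, with the factor $(qz;q)_{\infty}$ there understood as $1/(z;q^{-1})_{\infty}$.
\end{proposition}

\section{$q$-Hypergeometric function ${}_n\phi_{n-1}$}\label{Sec:qHG}

Let $n$ be arbitrary again, and put $r=q^{-1}$.
If all $y_j$ vanish and $a_1\cdots a_n=q^{(n-1)/2}$, then \eqref{Eq:Painleve} reduces to
\begin{equation}\label{Eq:HGE}
	x_j-a_j\bar x_j = x_{j-1}-b_{j-1}\bar x_{j-1}\quad (j=1,\ldots,n),\qquad x_0 = tx_n,\quad b_0 = rb_n.
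\end{equation}
For $t\neq1$ this is equivalent to the system of \cite[Proposition 5.1]{S1}, namely
\begin{equation*}
	x_j = b_j\bar x_j+\sum_{i=j+1}^{n}(b_i-a_i)\bar x_i+\frac{1}{1-t}\sum_{i=1}^{n}(a_i-b_i)\bar x_i\quad (j=1,\ldots,n).
\end{equation*}
Indeed, \eqref{Eq:HGE} consists of the differences of consecutive rows, and of the first row minus $t$ times the last.

Substituting $x_j=t^{-\log_qa_1}\sum_{k\geq0}x_{k,j}t^k$ into \eqref{Eq:HGE} gives the two-term recurrence
\begin{equation*}
	(a_j-a_1r^k)x_{k,j} = (b_{j-1}-a_1r^k)x_{k,j-1},\qquad x_{0,0} = 0,\quad x_{k+1,0} = x_{k,n}.
\end{equation*}
Assume that $a_1/a_i\notin\{1,q,q^2,\ldots\}$ for $i=2,\ldots,n$.
Then $x_{0,1}$ is free, and the recurrence is equivalent to
\begin{equation*}
	x_{k,j} = x_{k,1}\prod_{i=1}^{j-1}\frac{b_i-a_1r^k}{a_{i+1}-a_1r^k},\quad
	x_{k+1,1} = \frac{r\prod_{i=1}^{n}(b_i-a_1r^k)}{a_1(1-r^{k+1})\prod_{i=2}^{n}(a_i-a_1r^k)}\,x_{k,1}.
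\end{equation*}
The second relation is the term ratio of a series
\begin{equation*}
	{}_n\phi_{n-1}\left[\begin{array}{c}\alpha_1,\ldots,\alpha_n\\\beta_1,\ldots,\beta_{n-1}\end{array};r,w\right]
	= \sum_{k=0}^{\infty}\frac{(\alpha_1;r)_k\cdots(\alpha_n;r)_k}{(\beta_1;r)_k\cdots(\beta_{n-1};r)_k(r;r)_k}w^k\quad (|w|<1).
\end{equation*}
The first one shifts its parameters, since $(\alpha;r)_k(1-\alpha r^k)=(1-\alpha)(r\alpha;r)_k$.
Taking $x_{0,1}=1$, we conclude

\begin{theorem}
Under the above assumptions, $q$-$P_{(n,n)}$ has the solution $y_j=0$,
\begin{equation*}
	x_j = t^{-\log_qa_1}\varphi_j(t)\prod_{i=1}^{j-1}\frac{b_i-a_1}{a_{i+1}-a_1}\quad (j=1,\ldots,n)
\end{equation*}
near $t=0$, where
\begin{equation*}
	\varphi_j(t) = {}_n\phi_{n-1}\left[\begin{array}{c}\frac{a_1}{qb_1},\ldots,\frac{a_1}{qb_{j-1}},\frac{a_1}{b_j},\ldots,\frac{a_1}{b_n}\\[4pt]\frac{a_1}{qa_2},\ldots,\frac{a_1}{qa_j},\frac{a_1}{a_{j+1}},\ldots,\frac{a_1}{a_n}\end{array};q^{-1},\frac{b_1\cdots b_n}{a_1\cdots a_n}q^{-1}t\right].
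\end{equation*}
\end{theorem}

\begin{remark}\label{Rem:HG}
In {\rm\cite[Theorem 5.2]{S1}} the exponent is printed as $\log_qa_1$, and the shifted parameters carry $q$ in place of $q^{-1}$.
The recurrence forces the form given here.
The power series method is that of {\rm\cite{S1}}; we have only replaced its matrix recurrence by a scalar one.
\end{remark}

\begin{thebibliography}{99}
\bibitem{B}
	A. Borodin,
	Isomonodromy transformations of linear systems of difference equations,
	Ann. of Math. \textbf{160} (2004) 1141-1182.
\bibitem{D}
	A. Dzhamay,
	Factorizations of rational matrix functions with application to discrete isomonodromic transformations and difference Painlev\'{e} equations,
	arXiv:0904.1971.
\bibitem{JS}
	M. Jimbo and H. Sakai,
	A $q$-analog of the sixth Painlev\'{e} equation,
	Lett. Math. Phys. \textbf{38} (1996) 145-154.
\bibitem{KK}
	S. Kakei and T. Kikuchi,
	A $q$-analogue of $\widehat{\mathfrak{gl}}_3$ hierarchy and $q$-Painlev\'{e} VI,
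	J. Phys. A: Math. Gen. \textbf{39} (2006) 12179-12190.
\bibitem{NY}
	H. Nagao and Y. Yamada,
	Variations of $q$-Garnier system,
	J. Phys. A: Math. Theor. \textbf{51} (2018) 135204.
\bibitem{O}
	C. M. Ormerod,
	Reductions of lattice mKdV to $q$-$\mathrm{P}_{\mathrm{VI}}$,
	arXiv:1112.2419.
\bibitem{OR}
	C. M. Ormerod and E. M. Rains,
	Commutation relations and discrete Garnier systems,
	SIGMA \textbf{12} (2016) 110.
\bibitem{P}
	K. Park,
	A certain generalization of $q$-hypergeometric functions and their related monodromy preserving deformation,
	arXiv:1804.08921.
\bibitem{S1}
	T. Suzuki,
	A $q$-analogue of the Drinfeld-Sokolov hierarchy of type $A$ and $q$-Painlev\'{e} system,
	Contemp. Math. \textbf{651} (2015) 25-40.
	Statements are quoted from arXiv:1105.4240.
\bibitem{S2}
	T. Suzuki,
	A reformulation of the generalized $q$-Painlev\'{e} VI system with $W(A^{(1)}_{2n+1})$ symmetry,
	arXiv:1602.01573.
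\end{thebibliography}
\end{document}
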